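\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{{\RR^n}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\HL}{{H^1_L}}
\newcommand{\HD}{{H^1_\Delta}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dtt}{\frac{dt}{\sqrt t}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hardy spaces for Schr\"odinger operators]{Short proofs of three
characterizations of Hardy spaces for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B30, 35J10 (primary), 42B25, 42B20 (secondary)}

\begin{abstract}
Let $L=-\Delta+V$ on $\Rn$, where $V$ is a finite sum of nonnegative
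potentials, the $j$-th of which depends on $n_j\geq3$ variables and lies in
$L^r$ for $r$ near $n_j/2$. Dziuba\'nski and Preisner showed that both
$I-VL^{-1}$ and multiplication by a bounded $L$-harmonic function $\w$ map
$\HL$ isomorphically onto the classical Hardy space, and that the Riesz
transforms of $L$ characterize $\HL$. We give short proofs of these three
theorems. The main observation is that $\w e^{-tL}f$ solves the ordinary heat
equation with a source in divergence form. This makes
$\sup_t|\w e^{-tL}f-e^{t\Delta}(\w f)|$ integrable for every integrable $f$.
The three proofs use no atoms, Gaussian lower bounds or H\"older regularity,
and two of them apply to every Green bounded potential $V\geq0$.
\end{abstract}

\maketitle

\begin{flushleft}
{\small {\it Keywords:} Hardy space, Schr\"odinger semigroup, harmonic weight,
Duhamel formula, Riesz transform.}
\end{flushleft}

\section{Introduction and main results}

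Let $L=-\Delta+V$ be a Schr\"odinger operator on $\Rn$. Following
Dziuba\'nski and Preisner \cite{DP}, we impose three conditions on the
potential:
\begin{enumerate}
\item[$(A_1)$] $V=V_1+\dots+V_d$, where $V_j\geq0$;
\item[$(A_2)$] each $V_j$ is a function of the orthogonal projection of $x$
onto a subspace $\VV_j\subseteq\Rn$ of dimension $n_j\geq3$;
\item[$(A_3)$] for some $\kappa>0$, we have $V_j\in L^r(\VV_j)$ whenever
$|r-n_j/2|\leq\kappa$.
\end{enumerate}
These conditions make $V$ \emph{Green bounded} (Lemma \ref{balls}), that is,
\begin{equation}\label{G}
\sup_{y\in\Rn}\int_\Rn V(z)|z-y|^{2-n}\,dz<\infty .
\end{equation}

Write $K_t=e^{-tL}$ and $P_t=e^{t\Delta}$. By the Feynman--Kac formula
\cite{Simon}, the kernels of these semigroups satisfy
\begin{equation}\label{FK}
0\leq K_t(x,y)=K_t(y,x)\leq P_t(x-y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}.
\end{equation}
Put $M_Lf=\sup_{t>0}|K_tf|$ and $M_\Delta f=\sup_{t>0}|P_tf|$. The Hardy space
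$\HL$ consists of those $f\in L^1=L^1(\Rn)$ for which
$\|f\|_\HL=\|M_Lf\|_1$ is finite. Replacing $M_L$ by $M_\Delta$ gives the
classical space $\HD$.

The first theorem concerns $L^{-1}=\int_0^\infty K_t\,dt$. The operator
$I-VL^{-1}$ is bounded and invertible on $L^1$ (Corollary \ref{inverse}).

\begin{teo}\label{T1}
For $f\in L^1$, the conditions $f\in\HL$ and $(I-VL^{-1})f\in\HD$ are
equivalent, and
$$\|f\|_\HL\sim\|(I-VL^{-1})f\|_\HD .$$
\end{teo}

As $t\to\infty$, the functions $K_t\mathbf 1$ decrease to a limit $\w$, and
$K_t\w=\w$ for all $t>0$. This limit lies between a positive constant $\delta$
and $1$ (Proposition \ref{omega}).

\begin{teo}\label{T2}
For $f\in L^1$, the conditions $f\in\HL$ and $\w f\in\HD$ are equivalent, and
$$\|f\|_\HL\sim\|\w f\|_\HD .$$
\end{teo}

An \emph{$\w$-atom} is a function $a$, supported in a ball $B$, with
$\|a\|_\infty\leq|B|^{-1}$ and $\int a\w=0$.

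\begin{coro}\label{atoms}
Every $f\in\HL$ can be written as $f=\sum_k\lambda_ka_k$, where the $a_k$ are
$\w$-atoms and $\sum_k|\lambda_k|\sim\|f\|_\HL$.
\end{coro}

For $f\in L^1$ and $i=1,\dots,n$, let
$$\rr_{L,i}f=\lim_{\e\to0}\int_\e^{1/\e}\partial_iK_tf\,\dtt ,$$
and define $\rr_{\Delta,i}f$ likewise with $P_t$ in place of $K_t$. We show in
Section \ref{sec5} that the limits exist as distributions.

\begin{teo}\label{T3}
For $f\in L^1$, we have $f\in\HL$ exactly when all the distributions
$\rr_{L,i}f$ are integrable functions, and
$$\|f\|_\HL\sim\|f\|_1+\sum_{i=1}^n\|\rr_{L,i}f\|_1 .$$
\end{teo}

These statements are the main results of \cite{DP}, and only the proofs below
are offered as new. Compactly supported potentials had been treated in
\cite{DZ05,DP10}. In \cite{DP}, Theorems \ref{T1} and \ref{T3} take four lemmas
each, and Theorem \ref{T2} is derived from Theorem \ref{T1} by decomposing the
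images of atoms, using the H\"older continuity of $\w$. Dziuba\'nski and
Zienkiewicz \cite{DZ13} later proved Theorem \ref{T2} for all $V\geq0$
satisfying \eqref{G}. Their approach, developed further in \cite{DP18}, passes
through Gaussian lower bounds \cite{Semenov}, H\"older estimates for the
kernels, and Uchiyama's theorem \cite{Uchiyama}. Another route, through
weighted tent spaces, is given in \cite{PSY}. Theorem \ref{T3} was extended to
the class \eqref{G} in \cite{DZ14}, by combining \cite{DZ13} with atomic and
molecular decompositions.

Our proofs of Theorems \ref{T2} and \ref{T3} also need only $V\geq0$ and
\eqref{G}, and they use none of these tools. They start from the equation
\begin{equation}\label{PDE}
(\partial_t-\Delta)(\w u)=-2\dv(u\nabla\w),\qquad u=K_tf .
\end{equation}
The divergence supplies all the cancellation that is needed, and the rest is
scaling and Tonelli's theorem. Equation \eqref{PDE} is a form of the familiar
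ground state (Doob) transform, and the bound we use for $\nabla\w$ is a global
version of the Kato condition for drifts of Cranston and Zhao \cite{CZ}. We
have not found the resulting estimates, Lemmas \ref{max2} and \ref{grad}, in
the literature. For Theorem \ref{T1} we keep from \cite{DP} the comparison of
$K_t$ with $P_t(I-VL^{-1})$ and the dyadic treatment of one term. The
simplification there is to split the kernel once, in space, and never in time.

\section{Auxiliary lemmas}

Constants $C$ depend only on $n$ and $V$. Besides the Feynman--Kac formula, we
use its standard consequence
\begin{equation}\label{pert}
P_t=K_t+\int_0^tP_{t-s}VK_s\,ds
\end{equation}
and the strong continuity of $K_t$ on $L^1$. The latter gives
\begin{equation}\label{L1}
\|f\|_1\leq\|f\|_\HL,\qquad\text{and likewise}\qquad\|f\|_1\leq\|f\|_\HD .
\end{equation}
It also shows that $K_tf(x)=\int K_\tau(x,y)K_{t-\tau}f(y)\,dy$ is continuous
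in $t>\tau$. Suprema may therefore be taken over rational $t$, and identities
that hold almost everywhere for each fixed $t$ will suffice.

We quote three classical facts about the Laplacian (see \cite{FS,Stein}).
\begin{enumerate}[(i)]
\item $M_\Delta$ is bounded on $L^r$ for $r>1$.
\item Every $g\in\HD$ is a sum $\sum\lambda_kb_k$ with
$\sum|\lambda_k|\sim\|g\|_\HD$, where each $b_k$ is supported in a ball $B_k$,
is bounded by $|B_k|^{-1}$, and has integral zero.
\item A function $g\in L^1$ lies in $\HD$ if and only if all
$\rr_{\Delta,i}g$ lie in $L^1$, and
$\|g\|_\HD\sim\|g\|_1+\sum_i\|\rr_{\Delta,i}g\|_1$.
\end{enumerate}
Fact (i) is used only for Theorem \ref{T1}, fact (ii) only for Corollary
\ref{atoms}, and fact (iii) only for Theorem \ref{T3}.

The substitution $t\mapsto|x|^2t$ shows that, for $x\neq0$ and $\theta<1/2$,
\begin{equation}\label{scale}
\begin{gathered}
\sup_{t>0}P_t(x)=C|x|^{-n},\qquad
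\int_0^\infty t^\theta P_t(x)\,dt=C_\theta|x|^{2-n+2\theta},\\
\sup_{t>0}|\nabla P_t(x)|=C|x|^{-n-1},\qquad
\int_0^\infty|\nabla P_t(x)|\,dt=C|x|^{1-n},\\
\sup_{t>0}|\partial_tP_t(x)|=C|x|^{-n-2}.
\end{gathered}
\end{equation}

The hypotheses $(A_1)$--$(A_3)$ enter only through the next lemma.

\begin{lema}\label{balls}
With $r=5/4$, we have
\begin{equation}\label{Gr}
\sup_{y\in\Rn}\ \sum_{k\in\mathbb Z}2^{2k}
\Big(2^{-kn}\int_{B(y,2^k)}V^r\Big)^{1/r}<\infty .
\end{equation}
In particular, \eqref{G} holds.
\end{lema}

\begin{proof}
It suffices to treat one $V_j$. We may assume $\kappa\leq1/4$, so that both
exponents $q=n_j/2\pm\kappa$ are at least $r$. Enclosing the ball in a cylinder
over $\VV_j$ gives
$\int_{B(y,2^k)}V_j^q\leq C2^{k(n-n_j)}\|V_j\|^q_{L^q(\VV_j)}$. By H\"older's
inequality, the $k$-th term of the sum is at most $C2^{k(2-n_j/q)}$. Choose
the plus sign for $k\leq0$ and the minus sign for $k>0$. This gives two
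convergent geometric series. Finally, \eqref{Gr} implies the same bound with
$r=1$, and this yields \eqref{G} on splitting the integral into dyadic annuli.
\end{proof}

For $g\geq0$ write $I_\alpha g=|\cdot|^{\alpha-n}*g$, and set
$$W=I_1V .$$
Condition \eqref{G} says that $I_2V$ is bounded. Since $n\geq3$, we have
$|\cdot|^{1-n}*|\cdot|^{1-n}=C|\cdot|^{2-n}$, so $I_1W=CI_2V$ is bounded too.
In particular $W\in L^1_\loc$. Tonelli's theorem now gives
\begin{equation}\label{ton}
\|V\,I_2g\|_1+\|W\,I_1g\|_1\leq C\|g\|_1 .
\end{equation}
Combining this with \eqref{FK} and \eqref{scale}, we obtain
\begin{equation}\label{VW}
\int_0^\infty\|VK_tf\|_1\,dt+\int_0^\infty\|WK_tf\|_1\,\dtt\leq C\|f\|_1 .
\end{equation}

\begin{coro}\label{inverse}
The operator $J=I-VL^{-1}$ is bounded on $L^1$ and has a bounded inverse.
\end{coro}

\begin{proof}
By \eqref{ton}, the operators $S=V(-\Delta)^{-1}$ and $T=VL^{-1}$ are bounded
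on $L^1$. Integrate \eqref{pert} and its transpose over $t>0$, and multiply on
the left by $V$. The result is $S-T=ST=TS$, so $I+S$ is the inverse of $I-T$.
\end{proof}

\begin{propo}\label{omega}
Assume \eqref{G}, and put $\w_\e=P_\e\w$.
\begin{enumerate}[(a)]
\item There is $\delta>0$ such that $\delta\leq\w\leq1$, and hence
$\delta\leq\w_\e\leq1$.
\item The distribution $\nabla\w$ is a function, and $|\nabla\w|$ and
$|\nabla\w_\e|$ are at most $CW$.
\item As $\e\to0$, we have $\w_\e\to\w$ and $\nabla\w_\e\to\nabla\w$ almost
everywhere, and $\Delta\w_\e\to V\w$ in $L^1_\loc$.
\end{enumerate}
\end{propo}

\begin{proof}
Let $X_s$ be the Brownian motion generated by $\Delta$. The usual application
of Jensen's inequality to the Feynman--Kac formula gives
$$1\geq K_t\mathbf 1(x)=\mathbb E_x\exp\Big(-\int_0^tV(X_s)\,ds\Big)
\geq\exp\Big(-\int_0^tP_sV(x)\,ds\Big)\geq e^{-C\|I_2V\|_\infty},$$
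which proves (a).

Applied to $\w=K_s\w$, formula \eqref{pert} reads
$\w_t=\w+\int_0^tP_s(V\w)\,ds$. Hence
$\Delta\w_\e=\partial_\e\w_\e=P_\e(V\w)$. This tends to $V\w$ in $L^1_\loc$,
because $(1+|x|)^{2-n}V\in L^1$. Next, take the gradient of $\w_t-\w_\e$ and
let $t\to\infty$. Since $\|\nabla\w_t\|_\infty\leq Ct^{-1/2}$, we get
$$\nabla\w_\e=-\int_\e^\infty\nabla P_s*(V\w)\,ds,\qquad\text{where}\qquad
\int_0^\infty|\nabla P_s|*V\,ds=CW .$$
So $\nabla\w_\e$ is dominated by $CW$ and converges almost everywhere and in
$L^1_\loc$. As $\w_\e\to\w$ boundedly almost everywhere, the limit is
$\nabla\w$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{lema}\label{max1}
For every $f\in L^1$,
$$\Big\|\sup_{t>0}|K_tf-P_tJf|\Big\|_1\leq C\|f\|_1 .$$
\end{lema}

\begin{proof}
Set $P_t=0$ for $t\leq0$. Then \eqref{pert} becomes
$$K_t-P_tJ=\int_0^\infty(P_t-P_{t-s})VK_s\,ds .$$
By \eqref{FK}, the kernel of this operator is dominated by
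$\int V(z)E_t(x-z,z-y)\,dz$, where
$$E_t(\xi,\eta)=\int_0^\infty|P_t(\xi)-P_{t-s}(\xi)|\,P_s(\eta)\,ds .$$
It is therefore enough to show that
\begin{equation}\label{goal}
\sup_{y\in\Rn}\int_\Rn\sup_{t>0}\int_\Rn V(z)E_t(x-z,z-y)\,dz\,dx<\infty .
\end{equation}

For $\xi\neq0$ the function $t\mapsto P_t(\xi)$ is smooth on all of $\RR$, so
\eqref{scale} gives
$$|P_t(\xi)-P_{t-s}(\xi)|\leq C|\xi|^{-n}\min(1,s|\xi|^{-2})
\leq Cs^{1/4}|\xi|^{-n-1/2}.$$
We use this when $|\xi|>|\eta|$, and otherwise estimate the two heat kernels
separately. By \eqref{scale} again,
$$E_t(\xi,\eta)\leq C
\begin{cases}
|\xi|^{-n-1/2}|\eta|^{5/2-n},&|\xi|>|\eta|,\\
|\xi|^{2-n}|\eta|^{-n}+P_t(\xi)|\eta|^{2-n},&|\xi|\leq|\eta|.
\end{cases}$$
Each of the two terms that do not involve $t$ has integral $C|\eta|^{2-n}$ over
its range of $\xi$. By \eqref{G}, their contribution to \eqref{goal} is finite.
The remaining term leads to
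$$N_y(x)=\sup_{t>0}\int_{|x-z|\leq|z-y|}P_t(x-z)V(z)|z-y|^{2-n}\,dz .$$
The annulus $2^{k-1}\leq|z-y|<2^k$ contributes to $N_y(x)$ only if
$x\in B(y,2^{k+1})$, and then it contributes at most
$C2^{k(2-n)}M_\Delta(V\chi_{B(y,2^k)})(x)$. H\"older's inequality and fact (i)
give
$$\|N_y\|_1\leq C\sum_{k\in\mathbb Z}2^{k(2-n)}\,2^{kn(1-1/r)}\,
\|V\|_{L^r(B(y,2^k))},$$
and this is the sum in \eqref{Gr}.
\end{proof}

By the lemma, $\|M_Lf-M_\Delta Jf\|_1\leq C\|f\|_1$ whenever either maximal
function is integrable, and then both are. By \eqref{L1} and Corollary
\ref{inverse}, $\|f\|_1$ is at most $\|f\|_\HL$ and also at most
$C\|Jf\|_\HD$. Theorem \ref{T1} follows. \qed

\section{Proof of Theorem \ref{T2}}

In this section and the next we assume only that $V\geq0$ satisfies \eqref{G}.
Fix $f\in L^1$ and write
$$u_t=K_tf,\qquad G_t=2u_t\nabla\w,\qquad D_t=P_t(\w f)-\w K_tf .$$

\begin{lema}\label{duhamel}
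For every $t>0$,
\begin{equation}\label{key}
D_t=\int_0^tP_{t-s}\dv G_s\,ds
=\sum_{i=1}^n\int_0^t(\partial_iP_{t-s})*(G_s)_i\,ds .
\end{equation}
\end{lema}

\begin{proof}
The function $u$ is locally bounded on $\Rn\times(0,\infty)$. By \eqref{pert}
and \eqref{VW}, it solves $(\partial_t-\Delta)u=-Vu$ there in the sense of
distributions. Since $\w_\e$ is smooth, the Leibniz rule gives
$$(\partial_t-\Delta)(\w_\e u)=(\Delta\w_\e-V\w_\e)u-2\dv(u\nabla\w_\e).$$
Let $\e\to0$. By Proposition \ref{omega}, the first term on the right tends to
zero in $L^1_\loc$, and we obtain \eqref{PDE}, that is,
$(\partial_t-\Delta)(\w u)=-\dv G$.

The map $t\mapsto\w u_t$ is continuous from $[0,\infty)$ to $L^1$ and starts at
$\w f$. Also $\|G_s\|_1\leq Cs^{-1/2}\|f\|_1$, by \eqref{ton} and the bound
$P_s(x)\leq Cs^{-1/2}|x|^{1-n}$. Hence $G$ is integrable on each strip
$\Rn\times(0,t)$, and the integrals in \eqref{key} converge in $L^1$. The
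Fourier transform in $x$ turns \eqref{PDE} into a linear ordinary differential
equation in $t$, and solving it gives \eqref{key}.
\end{proof}

\begin{lema}\label{max2}
We have $\big\|\sup_{t>0}|D_t|\big\|_1\leq C\|f\|_1$.
\end{lema}

\begin{proof}
Let
$$F(\xi,\eta)=\sup_{t>0}\int_0^t|\nabla P_{t-s}(\xi)|\,P_s(\eta)\,ds .$$
By \eqref{key}, \eqref{FK} and Proposition \ref{omega}(b),
$$\sup_{t>0}|D_t(x)|\leq C\iint F(x-z,z-y)\,W(z)\,|f(y)|\,dz\,dy .$$
In the definition of $F$, bound one factor by its supremum in time and
integrate the other. By \eqref{scale}, the two choices give
$$F(\xi,\eta)\leq C\min\big(|\xi|^{1-n}|\eta|^{-n},\
|\xi|^{-n-1}|\eta|^{2-n}\big).$$
Using the first bound for $|\xi|\leq|\eta|$ and the second for $|\xi|>|\eta|$,
we find $\int F(\xi,\eta)\,d\xi\leq C|\eta|^{1-n}$. Hence, by \eqref{ton},
\[\Big\|\sup_{t>0}|D_t|\Big\|_1\leq C\big\|W\,I_1|f|\big\|_1\leq C\|f\|_1 .
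\qedhere\]
\end{proof}

Since $\delta\leq\w\leq1$, the lemma gives
$$\|\w f\|_\HD\leq\|f\|_\HL+C\|f\|_1,\qquad
\delta\|f\|_\HL\leq\|\w f\|_\HD+C\|f\|_1 .$$
By \eqref{L1}, $\|f\|_1$ is at most $\|f\|_\HL$ and also at most
$\delta^{-1}\|\w f\|_\HD$. This proves Theorem \ref{T2}. \qed

\medskip
For Corollary \ref{atoms}, decompose $\w f=\sum\lambda_kb_k$ as in fact (ii).
Each $a_k=\delta b_k/\w$ is an $\w$-atom, and
$f=\sum(\lambda_k/\delta)a_k$. \qed

\section{Proof of Theorem \ref{T3}}\label{sec5}

We keep the notation of the previous section.

\begin{lema}\label{grad}
We have $\displaystyle\int_0^\infty\|\nabla D_t\|_1\,\dtt\leq C\|f\|_1$.
\end{lema}

\begin{proof}
We first show that $\dv G$ is integrable on $\Rn\times(0,\infty)$. By
\eqref{pert},
$$\nabla u_t=\nabla P_t*f-\int_0^t\nabla P_{t-s}*(Vu_s)\,ds ,$$
so \eqref{scale} gives
$$\int_0^\infty|\nabla u_t|\,dt\leq CI_1g,\qquad\text{where}\qquad
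g=|f|+\int_0^\infty V|u_s|\,ds .$$
By \eqref{ton} and \eqref{VW},
$\int_0^\infty\|W\nabla u_t\|_1\,dt\leq C\|g\|_1\leq C\|f\|_1$. Thus, for
almost every $t$, Proposition \ref{omega} lets us pass to the limit in
$\dv(u_t\nabla\w_\e)=u_t\Delta\w_\e+\nabla u_t\cdot\nabla\w_\e$. We get
$\dv G_t=2V\w u_t+2\nabla u_t\cdot\nabla\w$. Together with \eqref{VW}, this
shows that
\begin{equation}\label{divG}
\int_0^\infty\Big(\|\dv G_s\|_1+s^{-1/2}\|G_s\|_1\Big)\,ds\leq C\|f\|_1 .
\end{equation}

Putting either one or two derivatives on the heat kernel gives
$$\|\nabla P_\tau\dv G_s\|_1\leq
C\min\big(\tau^{-1/2}\|\dv G_s\|_1,\ \tau^{-1}\|G_s\|_1\big).$$
Substitute $t=s+\tau$ in \eqref{key}, and use the first bound for $\tau\leq s$
and the second for $\tau>s$. Then
\begin{align*}
\int_0^\infty\|\nabla D_t\|_1\,\dtt
&\leq\int_0^\infty\!\!\int_0^\infty\|\nabla P_\tau\dv G_s\|_1\,
\frac{d\tau\,ds}{\sqrt{s+\tau}}\\
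&\leq C\int_0^\infty\Big(\|\dv G_s\|_1\int_0^s\frac{d\tau}{\sqrt{s\tau}}
+\|G_s\|_1\int_s^\infty\frac{d\tau}{\tau^{3/2}}\Big)\,ds .
\end{align*}
The inner integrals equal $2$ and $2s^{-1/2}$, so \eqref{divG} completes the
proof.
\end{proof}

Now put
$$U=\int_0^\infty K_tf\,\dtt,\qquad U_0=\int_0^\infty P_t(\w f)\,\dtt .$$
Both integrals converge absolutely, with the locally integrable majorant
$CI_1|f|$. Hence the limits defining the Riesz transforms exist as
distributions, and
$$\rr_{L,i}f=\partial_iU,\qquad\rr_{\Delta,i}(\w f)=\partial_iU_0 .$$
Since $U_0-\w U=\int_0^\infty D_t\,t^{-1/2}\,dt$, Lemma \ref{grad} and
\eqref{VW} give
\begin{equation}\label{last}
\|\nabla U_0-\nabla(\w U)\|_1\leq C\|f\|_1,\qquad\|UW\|_1\leq C\|f\|_1 .
\end{equation}

If one of $\nabla U$ and $\nabla(\w U)$ is in $L^1$, then so is the other, and
\begin{equation}\label{leib}
\nabla(\w U)=\w\nabla U+U\nabla\w .
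\end{equation}
To see this, apply the Leibniz rule to $\w_\e\cdot U$ in the first case and to
$\w_\e^{-1}\cdot(\w U)$ in the second, and let $\e\to0$. Dominated convergence
applies because $\delta\leq\w_\e\leq1$, $|\nabla\w_\e|\leq CW$ and
$UW\in L^1$.

From \eqref{last}, \eqref{leib} and $\delta\leq\w\leq1$ we conclude that
$\nabla U\in L^1$ if and only if $\nabla U_0\in L^1$, and that
$$\|f\|_1+\|\nabla U\|_1\sim\|\w f\|_1+\|\nabla U_0\|_1 .$$
By fact (iii), the right side is comparable to $\|\w f\|_\HD$, and by Theorem
\ref{T2} this is comparable to $\|f\|_\HL$. Theorem \ref{T3} is proved. \qed

\end{document}
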